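\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bE}{{\mathbb E}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Dating the reconstructed process without a clock model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
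Molecular dates depend on a prior for the speciation times and on a prior for the substitution rates, and longer sequences do not remove this dependence. We show that, for neutral trees, both priors can be replaced by having many species. We assume that the topology is known and that the data on a set of species depend only on the dated subtree which they span. The clock is otherwise arbitrary. Then the undated tree determines the joint law of speciation times and data, up to one global change of time. A single procedure, applied to a single large tree, recovers the posterior for the relative ages of typical nodes that one would compute from the true model. The squared error of any local dating method can be estimated without knowing any true date, at rate $n^{-1/2}$ for $n$ species, uniformly over all such clocks. Finally, for clocks with constant mean rate and decaying correlations, a pulled speciation rate of smoothness $\beta$ has minimax rate $(\log n)^{-\beta}$, whereas the rate is polynomial for a dated tree. The logarithmic rate is attained without knowing the clock, and it cannot be improved even for a known strict clock with Poisson substitutions.
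\end{abstract}

\section{Introduction}

Most questions about diversification are questions about time, but molecular data measure the edges of a phylogeny in substitutions. The length of an edge is the product of a rate and a duration. Bayesian dating separates the two factors with a prior on the speciation times and a relaxed clock, i.e.\ a prior on the rates \citep{Thorne1998,Huelsenbeck2000,Drummond2006,Lepage2007}. The posterior depends on these choices however long the sequences are \citep{Britton2005,Rannala2007,Zhu2015,Rannala2016}. Since the true dates are not observed, the accuracy of a method is usually judged by simulation, which requires choosing a model once more. We ask whether the data can determine the right posterior, and whether they can tell us how wrong a given set of dates is.

We work with neutral trees. The main example is the birth-death process with speciation rate $\lambda$ and extinction rate $\mu$, conditioned on $n$ extant species. \citet{Gernhard2008}, extending \citet{Popovic2004} and \citet{Aldous2005}, showed that, given its age, the reconstructed tree of this process is a point process with i.i.d.\ speciation times. She used this to date a phylogeny from its shape alone, for given $\lambda$ and $\mu$; see also \citet{Gernhard2006}. The representation extends to time-dependent rates and to random sampling of species \citep{Lambert2013}. The hazard rate of a speciation time is then the pulled speciation rate, and it carries all the information in a dated tree \citep{Louca2020}. Further assumptions or observations allow $\lambda$ and $\mu$ to be separated \citep{Legried2022,Dieselhorst2026}. These identifiability results take the dated tree as given. Here it is the unknown.

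Our starting point is that deleting species makes a node older, by an amount whose law is known on the scale of ranks (Section~\ref{SecPoint}). The response of the data to deletions therefore shows how the data depend on age. In Section~\ref{SecPost} we deduce that the joint law of ages and data is identifiable up to a global time change, and that the true posterior can be learnt from one tree. No parametric form, Markov property or mixing is assumed for the clock. In Section~\ref{SecError} we give a formula, computable from the undated tree, for the squared error of a dating method. Its accuracy is bounded at every sample size, uniformly over neutral trees and clocks, and it applies to deep nodes as well as recent ones. In Section~\ref{SecScale} we pass from relative ages to time and find the minimax rate for the pulled speciation rate. The rate is logarithmic in $n$, and knowing the clock does not improve it.

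To our knowledge these results are new, but several ideas have relatives elsewhere. The error formula is in the spirit of the identities of \citet{Robbins1956} and \citet{Stein1981}. Learning a posterior from the frequencies of local patterns resembles the universal denoiser of \citet{Weissman2005}. In phylogenetics, \citet{Mossel2013} use many taxa to identify nonparametric rate variation across sites, and \citet{Mai2024} fit a flexible distribution of rates across edges in order to date a tree. The behaviour of clock models under removal of taxa is discussed by \citet{Didelot2021}. Logarithmic rates are familiar from deconvolution \citep{Fan1991}. Severe limits on demographic inference were proved for pairwise coalescence times by \citet{Kim2015} and for the frequency spectrum by \citet{Terhorst2015}. Our lower bound allows the estimator to use the whole topology and every edge length.

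We now fix the terminology. A \emph{dated tree} is a rooted binary tree with $n$ leaves at age $0$ and distinct positive ages at its interior nodes. It is \emph{oriented} if every interior node has a left and a right daughter. Its \emph{shape} is the oriented tree with the ages forgotten; in particular, the shape does not include the ranking of the nodes. A \emph{phylogram} is a shape with a molecular length on each edge. An observed tree has no orientation, so we give it one by tossing a fair coin at each node, as in \citet{Gernhard2008}. Throughout, the rooted topology is assumed to be known.

\section{The point process and its subtrees} \label{SecPoint}

Number the leaves of an oriented tree $1,\dots,n$ from left to right. Let \emph{node $i$} be the most recent common ancestor of leaves $i$ and $i+1$, and let $s_i$ be its age. The vector $(s_1,\dots,s_{n-1})$ determines the tree, since leaves $i<j$ have their most recent common ancestor at age $\max(s_i,\dots,s_{j-1})$.

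\begin{defi}
Let $U=(U_1,\dots,U_{n-1})$ be i.i.d.\ uniform on $(0,1)$. Let $\cE$ be a $\sigma$-field which contains their order statistics and is independent of their ranking. A tree is \emph{neutral} if $s_i=G(U_i)$ for an $\cE$-measurable increasing function $G$. We call $U_i$ the \emph{relative age} of node $i$ and $G$ the \emph{time scale}.
\end{defi}

If the $s_i$ are i.i.d.\ with a continuous, strictly increasing distribution function $F$, we take $U_i=F(s_i)$ and $G=F^{-1}$. More generally, every exchangeable vector of distinct ages has this form: draw independent uniform order statistics and assign them to the nodes by rank. Thus neutral trees include the conditioned birth-death process with any prior on its origin, diversity-dependent models in which all species have equal rates, and the coalescent with any history of population size. In all cases $U_i$ is, up to $O_\bP(n^{-1/2})$, the fraction of nodes younger than node $i$.

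The \emph{data} $Y$ consist of the shape and an array $(y_{ij})_{i\le j}$ with entries in a standard Borel space. For example, $y_{ii}$ may be the sequence of species $i$, and $y_{ij}$ may record the molecular lengths from $i$ and $j$ to their most recent common ancestor. For a set of leaves $S=\{i_1<\dots<i_p\}$, let $Y_S$ be the induced shape and subarray, with the leaves renumbered $1,\dots,p$. The subtree spanned by $S$ has relative ages
\[
U_S=\Big(\max_{i_l\le j<i_{l+1}}U_j\Big)_{l=1,\dots,p-1}.
\]
The numbers $i_{l+1}-i_l$ are the \emph{gaps} of $S$.

\begin{defi} \label{DefCons}
The data are \emph{sampling consistent} if there are probability kernels $K_p$, which may depend on $\cE$, such that
\[
\bP[Y_S\in\cdot\mid\cE,U]=K_p(U_S,\cdot)
\]
for every set $S$ of $p\ge2$ leaves. A \emph{fixed model} is a neutral tree with sampling consistent data, given for every $n$, in which $G$ and the $K_p$ are non-random and do not depend on $n$, and $G$ is continuous.
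\end{defi}

\begin{rem}
Sampling consistency holds whenever a process runs along the lineages, is copied at speciation, and does not affect speciation, extinction or sampling. The process may have any state space, any memory and any dependence on time. Examples are the strict clock, continuous-time autocorrelated clocks, compound Poisson clocks and the white noise clock. They may be observed through exact edge lengths, substitution counts or finite sequences. Clocks which change the rate at each node are not sampling consistent in general; see Remark~\ref{RemEdge}. The conditioned birth-death process of a given age, with a sampling consistent clock started at its origin, is a fixed model.
\end{rem}

\begin{lem} \label{LemGap}
In a fixed model, let $S$ have gaps $m_1,\dots,m_{p-1}$. For every bounded measurable $\varphi$,
\[
\bE[\varphi(U_S,Y_S)]=\int_{(0,1)^{p-1}}\int\varphi(u,y)\,K_p(u,dy)\prod_{l=1}^{p-1}m_lu_l^{m_l-1}\,du .
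\]
\end{lem}

\begin{proof}
The entries of $U_S$ are maxima over disjoint groups of $m_1,\dots,m_{p-1}$ uniform variables. They are therefore independent, with densities $m_lu^{m_l-1}$. Now apply Definition~\ref{DefCons}.
\end{proof}

We will use the following sets of leaves. Let $w>r\ge0$, and let $m=(m_{-r},\dots,m_r)$ be a vector of positive integers. The \emph{window} $S_i^m$ is the set of $2w$ leaves whose last element is $i+w$, whose $2r+1$ central gaps are given by $m$, and whose other gaps are $1$. If all gaps are $1$, we write $S_i=\{i-w+1,\dots,i+w\}$. The central node of $S_i$ is node $i$.

\section{The posterior of the speciation times} \label{SecPost}

\subsection{Identifiability}

\begin{thm} \label{ThmIdent}
Suppose that two fixed models, with time scales $G$ and $\tilde G$, give the same law of the data for every $n$. Then they give the same joint law of $(U,Y)$. Hence their joint laws of ages and data differ only by the time change $\tilde G\circ G^{-1}$.

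If, in both models, the data include the molecular length of the path between two leaves, and its conditional mean given the dated tree is the duration of that path, then $G=\tilde G$.
\end{thm}

\begin{proof}
Fix $p$ and a measurable set $A$. By Lemma~\ref{LemGap}, applied with all possible gaps, the bounded function $K_p(u,A)-\tilde K_p(u,A)$ is orthogonal to every monomial on $(0,1)^{p-1}$. It thus vanishes almost everywhere. Letting $A$ range over a countable generating algebra gives $K_p(u,\cdot)=\tilde K_p(u,\cdot)$ for almost all $u$, which proves the first claim. Under the additional assumption, $2G(u)$ is the mean path length under $K_2(u,\cdot)$ for almost all $u$, and likewise for $\tilde G$.
\end{proof}

\begin{rem}
The time change cannot be removed without an assumption on the rates, because changing $G$ and keeping the kernels leaves the law of the data unchanged. Nor can sampling consistency simply be dropped. Given any model, redraw the ages from their conditional law given the shape. This does not change the law of the data, but the posterior is now the one based on the shape alone.
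\end{rem}

\begin{rem} \label{RemEdge}
The same argument identifies the uncorrelated clocks within their own class. Let the ages be i.i.d. Suppose that, given the dated tree, the edge lengths are independent, with law $K(u,v,\cdot)$ for an edge between relative ages $u>v$. Take $n=l+m+1$. Consider the event that node $l+1$ is the root, node $1$ is its left daughter, and the edge between them has length in $A$. This event is determined by the phylogram, and its probability is
\[
\int_{0<v<u<1}K(u,v,A)\,u^{m-1}v^{l-1}\,dv\,du .
\]
As $l,m\ge1$ vary, these moments determine $K$ almost everywhere. For pendant edges, take $n=m+1$ with node $1$ as the root, which gives $\int K(u,0,A)u^{m-1}du$.
\end{rem}

\subsection{Learning the posterior from one tree}

Theorem~\ref{ThmIdent} concerns the law of the data, whereas we observe only one tree. Fix $r\ge0$. Let $\pi_{n,i}$ be the conditional law of $(U_{i-r},\dots,U_{i+r})$ given all the data on the $n$ species, computed under the true model. Let $W_1$ denote the Wasserstein distance between probability measures on $[0,1]^{2r+1}$.

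\begin{thm} \label{ThmLearn}
There are probability measures $\hat\pi_{n,i}$, computed from $Y$ by a procedure that does not depend on the model, such that in every fixed model
\[
\frac1n\sum_{r<i<n-r}\bE\big[W_1(\hat\pi_{n,i},\pi_{n,i})\big]\longrightarrow0\qquad(n\to\infty).
\]
\end{thm}

The posterior need not concentrate at a point, so there is no conflict with the limits on dating cited in the introduction. The theorem removes the need to choose the priors.

\begin{proof}
\emph{The procedure.} Choose increasing finite partitions $Q_1,Q_2,\dots$ which generate the $\sigma$-field of the entries $y_{ij}$. Let $\cP_w$ be the finite partition of the data on $2w$ leaves according to the shape and the $Q_w$-cell of each entry. Let $w=w_n$ be the largest integer with $w|\cP_w|^2\le\sqrt n$. Then $w_n\to\infty$, and we may assume $w>r$. Put $I=\{2w,\dots,n-w\}$. The nodes outside $I$ are a vanishing fraction, and we define $\hat\pi_{n,i}$ arbitrarily there.

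For $m=(m_{-r},\dots,m_r)$, write
\[
\|m\|=\sum_l(m_l-1),\qquad c_m=\prod_lm_l,\qquad g_m(u)=\prod_lu_l^{m_l-1}.
\]
For a cell $A\in\cP_w$, let $N_A=\#\{i\in I:Y_{S_i}\in A\}$. If $N_A>0$ and $\|m\|\le w$, set
\[
\hat g_m(A)=\min\Big\{1,\ \frac{\#\{i\in I:Y_{S_i^m}\in A\}}{c_mN_A}\Big\}.
\]
Let $A_i$ be the cell containing $Y_{S_i}$. We take $\hat\pi_{n,i}$ to be a probability measure $\pi$ on $[0,1]^{2r+1}$ which minimises
\begin{equation} \label{EqnFit}
\sum_{\|m\|\le w}2^{-\|m\|}\,\big|\pi(g_m)-\hat g_m(A_i)\big| .
\end{equation}

\emph{Deletions estimate moments.} Fix $m$, let $n$ be so large that $\|m\|\le w$, and put $\xi_i=g_m(U_{i-r},\dots,U_{i+r})$. For a cell $A$ let
\[
D_i=c_m^{-1}\one_A(Y_{S_i^m})-\one_A(Y_{S_i})\,\xi_i .
\]
Let $Z$ be a bounded function of $Y_{\{i+w,\dots,n\}}$ and $U_{i+w},\dots,U_{n-1}$. Lemma~\ref{LemGap}, applied to $S_i^m\cup\{i+w,\dots,n\}$ and to $S_i\cup\{i+w,\dots,n\}$, gives $\bE[D_iZ]=0$. For $j\ge i+3w$, the variable $D_j$ is such a $Z$. Since $|D_i|\le1$, we obtain $\bE(\sum_{i\in I}D_i)^2\le6wn$.

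Let $\bar g_m(A)$ be the average of $\xi_i$ over those $i\in I$ with $A_i=A$. Summing over the cells,
\begin{equation} \label{EqnCells}
\bE\sum_{i\in I}\big|\hat g_m(A_i)-\bar g_m(A_i)\big|\le|\cP_w|\sqrt{6wn}=o(n).
\end{equation}

\emph{Comparison with the true posterior.} For $v>r$, let $e_v$ be the least mean squared error for predicting $\xi_i$ from the $\cP_v$-cell of the data on $\{i-v+1,\dots,i+v\}$. By Lemma~\ref{LemGap}, it does not depend on $i$ or $n$. The sequence $e_v$ decreases to a limit $e_\infty$.

If $w\ge v$, the optimal predictor at level $v$ is a function of $A_i$. The cell averages $\bar g_m$ minimise the sum of squared errors among all functions of $A_i$. Together with \eqref{EqnCells}, and letting $v\to\infty$ after $n$, this gives
\begin{equation} \label{EqnUpper}
\limsup_{n\to\infty}\frac1{|I|}\sum_{i\in I}\bE\big(\hat g_m(A_i)-\xi_i\big)^2\le e_\infty .
\end{equation}

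On the other hand, for every $n$ and $i$,
\begin{equation} \label{EqnLower}
\bE\big(\pi_{n,i}(g_m)-\xi_i\big)^2\ge e_\infty .
\end{equation}
Indeed, for $v\ge n$, a window of $2v$ leaves in a larger tree contains $n$ consecutive leaves whose $i$-th node is the central node. By Lemma~\ref{LemGap}, the relative ages and data on these leaves have the law of $(U,Y)$. So $e_v$ is at most the least error for predicting $\xi_i$ from the shape and the $Q_v$-cells of the entries of $Y$. By martingale convergence, this error tends to the left side of \eqref{EqnLower} as $v\to\infty$.

Now $\hat g_m(A_i)$ is a function of $Y$, and $\pi_{n,i}(g_m)=\bE[\xi_i\mid Y]$. Hence
\[
\bE\big(\hat g_m(A_i)-\pi_{n,i}(g_m)\big)^2=\bE\big(\hat g_m(A_i)-\xi_i\big)^2-\bE\big(\pi_{n,i}(g_m)-\xi_i\big)^2 .
\]
By \eqref{EqnUpper} and \eqref{EqnLower}, the average of the left side over $I$ tends to zero.

Finally, let $\Delta(\pi,\pi')=\sum_m2^{-\|m\|}|\pi(g_m)-\pi'(g_m)|$. Since $\hat\pi_{n,i}$ minimises \eqref{EqnFit}, the distance $\Delta(\hat\pi_{n,i},\pi_{n,i})$ is at most twice the value of \eqref{EqnFit} at $\pi_{n,i}$, plus $\sum_{\|m\|>w}2^{-\|m\|}$. By dominated convergence, its expected average over $I$ tends to zero. Both $\Delta$ and $W_1$ metrise weak convergence on the compact space of probability measures on $[0,1]^{2r+1}$, so they are uniformly equivalent. The theorem follows.
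\end{proof}

\section{The error of a dating method} \label{SecError}

Theorem~\ref{ThmLearn} gives no rate, and an average over all nodes is dominated by the recent ones. We now prove a bound for finite $n$ which holds at any depth and for every neutral tree.

Call a node \emph{$k$-deep} if both of its daughter clades have at least $k$ leaves. Away from the two ends of the tree, node $i$ is $k$-deep exactly when $U_i>U_j$ for all $0<|j-i|<k$. This has probability $1/(2k-1)$, and two $k$-deep nodes are at least $k$ positions apart. Given that node $i$ is $k$-deep,
\[
V_i=U_i^{2k-1}
\]
is uniform on $(0,1)$. Thus $V_i$ is the relative age of the node among the $k$-deep nodes. For $k=1$ every node is $k$-deep and $V_i=U_i$.

Fix $w\ge k$. A \emph{dating rule} is a measurable function $\delta$ of the data on $2w$ leaves, with values in $[0,1]$, which estimates $V$ at the central node. We set $\delta=0$ if the central node is not $k$-deep. For instance, $\delta$ may be a posterior mean under any clock model, correct or not. Let $I=\{3w,\dots,n-w\}$. The error of the rule on the tree at hand is
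\[
L(\delta)=\frac{2k-1}{|I|}\sum_{i\in I,\ i\text{ is $k$-deep}}\big(\delta(Y_{S_i})-V_i\big)^2 .
\]
This involves the true ages. Its observable counterpart is
\begin{equation} \label{EqnLhat}
\hat L(\delta)=\frac13+\frac{2k-1}{|I|}\sum_{i\in I}\Big(\delta(Y_{S_i})^2-\frac1k\,\delta(Y_{S_i^{2k}})\Big).
\end{equation}
Here we use windows with $r=0$, so $S_i^{2k}$ skips $2k-1$ species at its centre.

\begin{thm} \label{ThmRisk}
There is an absolute constant $C$ with the following property. For every neutral tree with sampling consistent data, all $1\le k\le w\le n/8$, and every finite set $\cD$ of dating rules,
\[
\bE\max_{\delta\in\cD}\big|\hat L(\delta)-L(\delta)\big|\le C\sqrt{\frac{w\log(2|\cD|)}{n}} .
\]
In particular, a minimiser $\hat\delta$ of $\hat L$ satisfies
\[
\bE\Big[L(\hat\delta)-\min_{\delta\in\cD}L(\delta)\Big]\le2C\sqrt{\frac{w\log(2|\cD|)}{n}} .
\]
\end{thm}

With $w$ a fixed multiple of $k$ and $|\cD|$ bounded, the bound tends to zero whenever the number of $k$-deep nodes tends to infinity. The data may be arbitrarily dependent across the tree. For the proof we need the following lemma.

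\begin{lem} \label{LemMart}
Let the tree be neutral and the data sampling consistent. Let $1\le k\le w$ and $m\ge2$, and let $I$ be an interval of integers in $[w+m-1,n-w]$. Let $\Phi$ be a finite set of functions of the data on $2w$ leaves, which are bounded by $1$ and vanish unless the central node is $k$-deep. Then, for an absolute constant $C$,
\[
\bE\max_{\varphi\in\Phi}\Big|\sum_{i\in I}\Big(\frac{\varphi(Y_{S_i^m})}{m}-\varphi(Y_{S_i})U_i^{m-1}\Big)\Big|\le\frac Ck\sqrt{n(w+m)\log(2|\Phi|)} .
\]
\end{lem}

\begin{proof}
Let $\cF_j$ be generated by $\cE$, by $U_j,\dots,U_{n-1}$ and by $Y_{\{j,\dots,n\}}$. Let $W_i$ be the fraction of the $(m-1)$-element sets $J\subset\{1,\dots,i-w\}$ for which $\max_{j\in J}U_j<U_i$. Put
\[
D_i=\frac{\varphi(Y_{S_i^m})}m-\varphi(Y_{S_i})W_i .
\]

We first show that $\bE[D_i\mid\cF_{i+1}]=0$. Let $Z$ be bounded and $\cF_{i+1}$-measurable. Sampling consistency for the set $S_i^m\cup\{i+1,\dots,n\}$ gives
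\[
\bE[\varphi(Y_{S_i^m})Z\mid\cE,U]=\Gamma\Big(U_{i-m-w+2},\dots,U_{i-m};\ \max_{i-m<j\le i}U_j\Big).
\]
The function $\Gamma$ depends on $\cE$ and $U_{i+1},\dots,U_{n-1}$. It is the same for every value of the central gap, including $1$. Given $\cE$ and $U_{i+1},\dots,U_{n-1}$, the variables $U_1,\dots,U_i$ are exchangeable. Split according to the position of the maximum, and permute the indices. For every set $J$ as above, we get
\[
\bE[\varphi(Y_{S_i^m})Z]=m\,\bE\Big[\Gamma(U_{i-w+1},\dots,U_{i-1};U_i)\,\one\{\max_{j\in J}U_j<U_i\}\Big].
\]
Averaging over $J$ turns the right side into $m\,\bE[\varphi(Y_{S_i})W_iZ]$, as required.

Let $\ell=w+m-1$. The unordered set $\{U_1,\dots,U_{i-w}\}$ is determined by $\cE$ and $U_{i-w+1},\dots,U_{n-1}$. Hence $D_i$ is $\cF_{i+1-\ell}$-measurable. Divide $I$ into at most $2n/\ell$ consecutive blocks of length $\ell$, the last possibly shorter. The sums of $D_i$ over the odd blocks, read from right to left, are martingale differences. So are the sums over the even blocks.

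Each block sum is at most $5\ell/k$ in absolute value. Indeed, a block contains at most $2\ell/k$ nodes that are $k$-deep, which bounds the terms $\varphi(Y_{S_i})W_i$. If $\varphi(Y_{S_i^m})\ne0$, then the oldest node among $i-m+1,\dots,i$ is $k$-deep in the full tree. For $i$ in a block there are at most $3\ell/k$ such nodes, and each serves at most $m$ values of $i$. This bounds the terms $\varphi(Y_{S_i^m})/m$. Azuma's inequality and the maximal inequality for sub-Gaussian variables now give
\[
\bE\max_{\varphi\in\Phi}\Big|\sum_{i\in I}D_i\Big|\le\frac{20}{k}\sqrt{n\ell\log(2|\Phi|)} .
\]

It remains to replace $W_i$ by $U_i^{m-1}$. Given $U_{i-w+1},\dots,U_{i+w-1}$, the variable $W_i$ is a $U$-statistic of degree $m-1$ in $i-w$ independent variables, with mean $U_i^{m-1}$. The variance of a $U$-statistic of degree $d$ in $a$ variables is at most $d/a$ times the variance of its kernel \citep{Hoeffding1948}. Therefore
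\[
\bE\sum_{i\in I}\one\{i\text{ is $k$-deep}\}\,|W_i-U_i^{m-1}|\le\frac1{2k-1}\sum_{i\in I}\sqrt{\frac{m}{i-w}}\le\frac2k\sqrt{mn}.
\]
This bound does not depend on $\varphi$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmRisk}]
Let $\zeta_i=V_i^2\,\one\{i\text{ is $k$-deep}\}$. Expanding the square,
\[
L(\delta)-\hat L(\delta)=\frac{2(2k-1)}{|I|}\sum_{i\in I}\Big(\frac{\delta(Y_{S_i^{2k}})}{2k}-\delta(Y_{S_i})V_i\Big)+\Big(\frac{2k-1}{|I|}\sum_{i\in I}\zeta_i-\frac13\Big).
\]
Since $|I|\ge n/2$, Lemma~\ref{LemMart} with $m=2k$ bounds the first term as claimed. The second term has mean zero and does not depend on $\delta$. The variables $\zeta_i$ and $\zeta_j$ are independent for $|i-j|\ge2k-1$, and $\sum_{|j-i|<2k-1}\zeta_j\le4$. So its variance is at most $4(2k-1)/|I|$. This proves the first inequality, and the second follows from it.
\end{proof}

\section{The time scale} \label{SecScale}

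To turn relative ages into times we must estimate $G$. By Theorem~\ref{ThmIdent}, it is enough for identifiability that the mean substitution rate is constant. We choose the unit of time so that this mean is $1$; one calibration then converts to years.

In this section the ages are i.i.d.\ with $\bP[s_i>t]=\exp(-\int_0^t\eta)$, where $\eta$ is the pulled speciation rate. This is the point process of an old clade, obtained by letting the age of the origin tend to infinity. Fix $\beta>0$ and $B>1$. Let $\cH$ be the class of functions $\eta\ge1/B$ on $[0,\infty)$ whose H\"older norm of order $\beta$, including the supremum norm, is at most $B$. If the ages are observed, estimating $\eta(t_0)$ is a standard density estimation problem, with rate $n^{-\beta/(2\beta+1)}$ \citep{Tsybakov2009}. We observe the phylogram instead. Write $\ell_e$ for the duration of edge $e$ and $b_e$ for its molecular length.

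\subsection{Unknown clock}

Fix $\sigma,\kappa>0$. Let $\cC$ be the class of clocks which satisfy, conditionally on the dated tree,
\begin{equation} \label{EqnClock}
\bE[b_e]=\ell_e,\qquad|\Cov(b_e,b_f)|\le\sigma^2\big(\ell_e\ell_f\,e^{-\kappa\dist(e,f)}+\ell_e\one\{e=f\}\big).
\end{equation}
Here $\dist(e,f)$ is the duration of the shortest path between the two edges. Sampling consistency is not required. For suitable $\sigma$ and $\kappa$, the class contains any uncorrelated clock with finite variance and any stationary Markov rate process with finite variance and a spectral gap, with or without Poisson noise.

Let $d_{ij}$ be the molecular length of the path from leaf $i$ to leaf $j$, and put
\[
\hat M_m=\frac1{2(n-m)}\sum_{i=1}^{n-m}d_{i,i+m},\qquad M_m=\int_0^1G(u)\,mu^{m-1}\,du .
\]
By \eqref{EqnClock}, $\bE[\hat M_m]=M_m$. So the mean distances between nearby leaves estimate the moments of the time scale.

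\begin{lem} \label{LemMom}
There are constants $\gamma\in(0,1/2]$ and $C$, depending only on $B,\sigma,\kappa$, such that $\bE(\hat M_m-M_m)^2\le Cm^2n^{-\gamma}$ for $1\le m\le\log n$.
\end{lem}

\begin{thm} \label{ThmUpper}
There are estimators $\hat G$ and $\hat\eta$, computed from the phylogram and the constants defining $\cH$ and $\cC$, with the following property. For compact intervals $J\subset(0,1)$ and $J'\subset(0,\infty)$, uniformly over $\eta\in\cH$ and all clocks in $\cC$,
\[
\bE\sup_J|\hat G-G|=O\big((\log n)^{-\beta-1}\big),\qquad\bE\sup_{J'}|\hat\eta-\eta|=O\big((\log n)^{-\beta}\big).
\]
The estimator $\hat\eta$ may depend on $J'$.
\end{thm}

Both proofs are given in the appendix. We can now state Theorem~\ref{ThmLearn} for the speciation times themselves.

\begin{cor} \label{CorTime}
Consider a fixed model with $\eta\in\cH$ whose data include a phylogram satisfying \eqref{EqnClock}. Apply $\hat G$ to each coordinate of $\hat\pi_{n,i}$. The expected bounded Lipschitz distance between the resulting measure and the true posterior of $(s_{i-r},\dots,s_{i+r})$, averaged over $i$, tends to zero.
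\end{cor}

\begin{proof}
Choose $i$ uniformly. Given $i$ and $Y$, draw $(\hat X,X)$ from an optimal coupling of $\hat\pi_{n,i}$ and $\pi_{n,i}$. Then $X$ is uniform on the cube, and $\hat X-X\to0$ in probability by Theorem~\ref{ThmLearn}. The function $G$ is continuous, and $\hat G\to G$ uniformly on compact subsets of $(0,1)$ in probability. Hence $\hat G(\hat X)-G(X)\to0$ in probability.
\end{proof}

\subsection{Known clock}

One might attribute the slow rate in Theorem~\ref{ThmUpper} to our ignorance of the clock. We show that it persists when the clock is known.

\begin{defi}
A clock is \emph{analytic} if, given the dated tree, the edge lengths are independent with densities $q(b\mid\ell_e)$ relative to a fixed measure $db$, the function $q(b\mid\cdot)$ extends holomorphically to $\re\ell>0$, and
\[
Q(\alpha):=\sup\Big\{\int|q(b\mid\ell)|\,db:\ |\arg\ell|\le\alpha,\ |\im\ell|\le\alpha\Big\}\longrightarrow1\qquad(\alpha\to0).
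\]
\end{defi}

The following three clocks are analytic for every $\nu>0$, and they belong to $\cC$ when $\nu$ is small enough.
\begin{itemize}
\item The strict clock with Poisson substitutions, where $b/\nu$ is Poisson with mean $\ell/\nu$. The integral is $\exp((|\ell|-\re\ell)/\nu)\le e^{\alpha/\nu}$.
\item The white noise clock, where $b$ is gamma distributed with shape $\ell/\nu$ and scale $\nu$. The integral is
\[
\frac{\Gamma(\re\ell/\nu)}{|\Gamma(\ell/\nu)|}=\prod_{j\ge0}\Big(1+\frac{(\im\ell)^2}{(\re\ell+j\nu)^2}\Big)^{1/2}\le\frac{e^{\alpha^2/\nu^2}}{\cos\alpha}.
\]
\item The uncorrelated lognormal clock, where $\log b$ is normal with mean $\log\ell-\nu/2$ and variance $\nu$. The integral is $\exp((\arg\ell)^2/(2\nu))$.
\end{itemize}

\begin{thm} \label{ThmLower}
Fix an analytic clock and $t_0>0$. There is $c>0$ such that, for all large $n$, every estimator $\tilde\eta$ based on the phylogram satisfies
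\[
\sup_{\eta\in\cH}\bE|\tilde\eta-\eta(t_0)|\ge c\,(\log n)^{-\beta}.
\]
Together with Theorem~\ref{ThmUpper}, this shows that the minimax rate is $(\log n)^{-\beta}$, both for each known analytic clock in $\cC$ and for an unknown clock in $\cC$.
\end{thm}

The proof is in the appendix. We perturb the law of the ages by an oscillation of frequency $\omega$ and shift all ages in a clade simultaneously into the complex plane. This shows that the law of the phylogram depends on the phase of the oscillation only through terms of total size $O(ne^{-\alpha\omega})$, for some $\alpha>0$.

\subsection{Constant rates}

For the constant rate birth-death process with complete sampling, two moments suffice.

\begin{cor} \label{CorConst}
Let $0\le\mu<\lambda$ be constant, and put $z=-\log(1-\mu/\lambda)$. For every clock in $\cC$,
\begin{equation} \label{EqnRatio}
2-\frac{M_2}{M_1}=\frac1z-\frac1{e^z-1},
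\end{equation}
with the value $1/2$ at $z=0$. Solving this equation with $\hat M_1$ and $\hat M_2$, and taking $z=0$ if the left side exceeds $1/2$, estimates $\mu/\lambda$ with error $O_\bP(n^{-\gamma/2})$.
\end{cor}

\begin{proof}
Letting the age of the origin tend to infinity in the distribution function of \citet{Gernhard2008} gives
\[
R(t):=\bP[s_i>t]=\frac{(\lambda-\mu)e^{-(\lambda-\mu)t}}{\lambda-\mu e^{-(\lambda-\mu)t}},\qquad-R'=(\lambda-\mu)R+\mu R^2 .
\]
In particular $\lambda-\mu\le\eta\le\lambda$, and $\eta\in\cH$ for large $B$. Let $\mu>0$; the case $\mu=0$ follows by continuity. We have $M_1=\int R=z/\mu$ and $2M_1-M_2=\int R^2$. Integrating the differential equation gives $1=(\lambda-\mu)\int R+\mu\int R^2$. Since $(\lambda-\mu)/\mu=1/(e^z-1)$, we obtain \eqref{EqnRatio}. The derivative of its right side is $-z^{-2}+(2\sinh(z/2))^{-2}$. This is negative and tends to $-1/12$ as $z\to0$. So the inverse function is locally Lipschitz, and Lemma~\ref{LemMom} applies.
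\end{proof}

The ratio in \eqref{EqnRatio} does not depend on the unit of time, so no calibration is needed.

\section{Applications}

Theorem~\ref{ThmRisk} gives a way to compare dating methods on the tree under study. Orient the tree at random. Run each method on the windows of consecutive species, and run it again on the windows with $2k-1$ species removed from the centre. Then evaluate \eqref{EqnLhat}. For $k=1$ the second run omits a single species. None of the candidate methods has to be correctly specified, and their number may grow almost exponentially in $n/w$. One may thus tune the parameters of a relaxed clock directly for accuracy of the relative ages. The estimate also gives error bars. By Markov's inequality, the number of $k$-deep nodes in $I$ whose error exceeds $x$ is at most $L(\delta)x^{-2}|I|/(2k-1)$, and $L(\delta)$ is estimated by $\hat L(\delta)$.

Theorem~\ref{ThmLower} bears on the practice of dating a tree first and then treating its ages as exact. From exact ages, a precision $\varepsilon$ for the pulled speciation rate needs of the order of $\varepsilon^{-2-1/\beta}$ species. With a fixed level of noise in the edge lengths, it needs $\exp(c\,\varepsilon^{-1/\beta})$ species in the worst case, whatever method is used. This limit applies to the very quantity that remains identifiable in the analysis of \citet{Louca2020}. It concerns fine features of a nonparametric history: Corollary~\ref{CorConst} shows that a parameter such as the extinction fraction can still be estimated at a polynomial rate.

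\section{Results and Outlook}

For a neutral tree with sampling consistent data, the undated tree determines the posterior of the relative ages. This posterior can be learnt from one tree, and the squared error of a local dating rule can be measured without true dates. If the mean substitution rate is constant and its correlations decay, the time scale can be recovered too, and the optimal rate for the pulled speciation rate is logarithmic.

The results have limits. They assume a correct rooted topology and contemporaneous leaves. They are statements about averages over many nodes, so they do not validate the age of the root or of any other single node. The procedure in Theorem~\ref{ThmLearn} is designed for generality, and we have not studied its performance on trees of realistic size. For clocks which change at the nodes, we have the identifiability in Remark~\ref{RemEdge} and the results on the time scale, but no analogue of Theorem~\ref{ThmRisk}. The main open case is that of trait-dependent diversification, where the effect of deleting species on the age of a node is itself unknown.

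\appendix

\section{Proofs}

\begin{proof}[Proof of Lemma~\ref{LemMom}]
Let $Z_i=\max(s_i,\dots,s_{i+m-1})$. The path $P_i$ from leaf $i$ to leaf $i+m$ has duration $2Z_i$. Since $e^{-Bt}\le\bP[s_i>t]\le e^{-t/B}$, we have $\bE(1+Z_i)^4\le Cm$.

Given the dated tree, the mean of $\hat M_m$ is the average of the $Z_i$. The variables $Z_i$ and $Z_j$ are independent for $|i-j|\ge m$, so this average has variance at most $Cm^2/n$.

It remains to bound the expected conditional variance. Let $c_{ij}$ be the conditional covariance of $d_{i,i+m}$ and $d_{j,j+m}$. Summing \eqref{EqnClock} over the edges of the two paths gives
\[
|c_{ij}|\le\sigma^2\big(4Z_iZ_j\,e^{-\kappa\dist(P_i,P_j)}+|P_i\cap P_j|\big)\le C(1+Z_i)(1+Z_j),
\]
where $|P_i\cap P_j|$ is the duration of the intersection. The pairs with $|i-j|<m+\sqrt n$ form a fraction $O(n^{-1/2})$ of all pairs, and each has $\bE|c_{ij}|\le Cm$.

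Now let $j\ge i+m+\sqrt n$, and put $x=(\log n)/(8B)$. Consider the event that $Z_i,Z_j\le x$ and that one of the nodes $i+m,\dots,j-1$ is older than $2x$. It fails with probability at most
\[
2m\,n^{-1/(8B^2)}+(1-n^{-1/4})^{\sqrt n}.
\]
On this event the two paths are disjoint and at distance at least $2x$. By the Cauchy--Schwarz inequality,
\[
\bE|c_{ij}|\le Cm\big(n^{-\kappa/(4B)}+n^{-1/(16B^2)}\big).
\]
The lemma follows with $\gamma=\min\{1/2,\ \kappa/(4B),\ 1/(16B^2)\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmUpper}]
We have
\begin{equation} \label{EqnG}
(1-u)G'(u)=1/\eta(G(u)).
\end{equation}
Hence $G$ has bounded H\"older norm of order $\beta+1$ on each compact subinterval of $(0,1)$, uniformly over $\cH$. Also $\int_0^1G\le B$.

Put $u(\theta)=(1-\cos\theta)/2$ and $\Psi(\theta)=G(u(\theta))|\sin\theta|$. This function is even, $2\pi$-periodic and integrable over a period. With $T_j$ the Chebyshev polynomial of degree $j$,
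\[
a_j:=\int_0^\pi\Psi(\theta)\cos(j\theta)\,d\theta=2\int_0^1G(u)\,T_j(1-2u)\,du .
\]
The coefficients of $T_j(1-2u)$ in powers of $u$ alternate in sign, so their absolute values sum to $T_j(3)\le6^j$. Thus $a_j$ is a linear combination of the numbers $M_m/m$, $m\le j+1$, with coefficients of total absolute value at most $2\cdot6^j$. Define $\hat a_j$ by replacing $M_m$ with $\hat M_m$. Let $K=\lceil(\gamma/8)\log n\rceil$. For large $n$ and $j\le K$, Lemma~\ref{LemMom} gives
\begin{equation} \label{EqnCoef}
\bE|\hat a_j-a_j|\le C\,6^Kn^{-\gamma/2}\le C'n^{-\gamma/4}.
\end{equation}

Let $\chi$ be an even Schwartz function whose Fourier transform $\chi^\wedge$ equals $1$ near $0$ and vanishes outside $[-1,1]$. The convolution of $\Psi$ with $K\chi(K\,\cdot)$ is
\[
\Psi_K(\theta)=\frac1\pi\sum_{|j|\le K}\chi^\wedge(j/K)\,a_{|j|}\cos(j\theta).
\]
On a compact subinterval of $(0,\pi)$ we have
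\[
|\Psi_K-\Psi|\le CK^{-\beta-1},\qquad|\Psi_K'-\Psi'|\le CK^{-\beta}.
\]
To see this, split $\Psi$ using a smooth cutoff which is supported in $(0,\pi)$ and equals $1$ near the subinterval. The localised part has bounded H\"older norm of order $\beta+1$. For this part the bounds follow from Taylor's formula, because $\chi$ has integral $1$ and all its higher moments vanish. The other part is locally integrable, uniformly along the line, and vanishes near the subinterval. Its contribution is smaller than any power of $1/K$.

Define $\hat\Psi$ like $\Psi_K$, with $\hat a_j$ in place of $a_j$, and set $\hat G(u(\theta))=\hat\Psi(\theta)/\sin\theta$ for $0<\theta<\pi$. By \eqref{EqnCoef}, the expected suprema of $|\hat\Psi-\Psi_K|$ and $|\hat\Psi'-\Psi_K'|$ are $O(K^2n^{-\gamma/4})$. Therefore, on each compact $J\subset(0,1)$,
\begin{equation} \label{EqnGhat}
\bE\sup_J|\hat G-G|\le CK^{-\beta-1},\qquad\bE\sup_J|\hat G'-G'|\le CK^{-\beta}.
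\end{equation}

For $J'=[t_1,t_2]$, take $J=[1-e^{-t_1/B},1-e^{-Bt_2}]$. It contains $G^{-1}(J')$ for every $\eta\in\cH$. For $t\in J'$, let $\hat u$ be the smallest minimiser of $|\hat G(u)-t|$ over $J$. Then $|G(\hat u)-t|\le2\sup_J|\hat G-G|$. Define $1/\hat\eta(t)$ to be the point of $[1/B,B]$ nearest to $(1-\hat u)\hat G'(\hat u)$. By \eqref{EqnG} and the smoothness of $\eta$,
\[
|\hat\eta(t)-\eta(t)|\le B^2\sup_J|\hat G'-G'|+C\Big(\sup_J|\hat G-G|\Big)^{\min(\beta,1)} .
\]
Since $(\beta+1)\min(\beta,1)\ge\beta$, the result follows from \eqref{EqnGhat} and Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmLower}]
\emph{Two histories.} Let $T=2t_0$, $F_0(t)=1-e^{-t}$ and $p=\lceil\beta\rceil+2$. Parametrise $(0,T)$ by
\[
t=\psi(x)=\frac{Te^x}{1+e^x},\qquad x\in\bR,
\]
and put $h(x)=\cosh(x/2)^{-2p}=(t(T-t)/t_0^2)^p$. For $\omega\ge1$, $\varepsilon=\varepsilon_0\omega^{-\beta}$ and complex $z\ne0$, define
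\[
F_z(\psi(x))=F_0(\psi(x))+\frac{\varepsilon}{\omega}\,h(x)\,\frac{ze^{i\omega x}-z^{-1}e^{-i\omega x}}{2i},
\]
and let $F_z=F_0$ on $[T,\infty)$. The two histories are given by $z=1$ and $z=-1$.

As a function of $t$, the $j$-th derivative of $h\,e^{i\omega x}$ is $O(\omega^j(t(T-t))^{p-j})$ for $j<p$. By interpolation, $F_{\pm1}-F_0$ has H\"older norm of order $\beta+1$ at most $C\varepsilon\omega^\beta=C\varepsilon_0$. So if $\varepsilon_0$ is small, $F_{\pm1}$ are distribution functions with hazard rates $\eta_\pm\in\cH$, for all $\omega\ge1$. At $t_0$, which corresponds to $x=0$,
\begin{equation} \label{EqnSep}
\eta_\pm(t_0)=1\pm2\varepsilon e^{t_0}/t_0 .
\end{equation}
We will bound the total variation distance between the two laws of the phylogram.

\emph{Reduction to clades.} Reveal the positions and ages of all nodes older than $T$. This information has the same law under both histories. The revealed nodes cut the sequence of leaves into blocks, and each block is a clade. Given the revealed information, the ages within a block are i.i.d.\ with density $F_z'/F_0(T)$ on $(0,T)$.

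To each block attach its stem edge, if it has one. The upper end of the stem has a revealed age greater than $T$. The phylograms of the blocks, with their stems, are conditionally independent. The remaining edges join revealed nodes, and their lengths have the same law under both histories.

Consider a block with $r\ge1$ interior nodes, and hence at most $2r+1$ edges. Let $g_z(x)=\frac{d}{dx}F_z(\psi(x))/F_0(T)$. For $z=\pm1$, the density of its shape $\tau$ and its edge lengths $b$ is
\begin{equation} \label{EqnDens}
p_z(\tau,b)=\int_{\Delta_\tau}\prod_{v=1}^rg_z(x_v)\prod_eq\big(b_e\mid\ell_e(x)\big)\,dx .
\end{equation}
Here $\Delta_\tau\subset\bR^r$ is the set on which each node has a larger coordinate than its interior daughters. These sets partition $\bR^r$ up to a null set. Each is invariant under adding the same constant to all coordinates. We use \eqref{EqnDens} to define $p_z$ for all $z\ne0$. It is a Laurent polynomial $p_z=\sum_{|j|\le r}c_jz^j$. Write $\|\cdot\|$ for the $L^1$ norm over $(\tau,b)$.

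\emph{Bounds on shifted lines.} Let $|a|\le\alpha\le1$. We have $\psi'(x)=T/(4\cosh^2(x/2))$. For real $x$, it follows that
\[
|\arg\psi'(x+ia)|\le\alpha,\qquad|\psi'(x+ia)|\le\psi'(x)/\cos^2(\alpha/2).
\]
Replace every $x_v$ by $x_v+ia$. The duration of an interior or pendant edge becomes the integral of $\psi'$ over a horizontal segment or half-line. The duration of the stem is such an integral plus a positive number. So every duration has positive real part, argument at most $\alpha$ in absolute value, and imaginary part at most $2T\alpha$ in absolute value. Consequently,
\begin{equation} \label{EqnEdge}
\int|q(b\mid\ell_e)|\,db\le Q\big((1+2T)\alpha\big).
\end{equation}

Now take $a=\pm\alpha$ and $|z|=e^{a\omega}$. Then $ze^{i\omega(x+ia)}$ and its reciprocal have modulus $1$. The functions $h$ and $h'$ are integrable on the shifted lines, uniformly for $\alpha\le1$. Hence
\begin{equation} \label{EqnNode}
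\int_\bR|g_z(x+ia)|\,dx\le\frac1{F_0(T)}\int_\bR\big|e^{-\psi(x+ia)}\psi'(x+ia)\big|\,dx+C\varepsilon .
\end{equation}
By dominated convergence, the first term tends to $1$ as $\alpha\to0$. Fix $\Lambda>1$ with $\Lambda^3F_0(T)<1$. Choose $\alpha$ and $\varepsilon_0$, independently of $\omega$, so small that the right sides of \eqref{EqnEdge} and \eqref{EqnNode} are at most $\Lambda$.

\emph{Shifting the contour.} In \eqref{EqnDens} write $x=y+\vartheta(1,\dots,1)$, where $y$ has coordinate $0$ at the root of the block. For fixed $y$, the variable $\vartheta$ ranges over all of $\bR$. For fixed $y$ and $b$, the integrand is holomorphic in a neighbourhood of the strip $|\im\vartheta|\le\alpha$.

For fixed $z$ and $\omega$, the function $g_z$ is integrable on the horizontal lines of this strip, uniformly. By \eqref{EqnEdge} and Fubini's theorem, for almost all $(y,b)$ the integrand is therefore integrable over the strip, over its two boundary lines and over the real line. In particular, its integrals over vertical segments tend to zero along suitable sequences $\re\vartheta\to\pm\infty$. Cauchy's theorem allows us to move $\vartheta$ to the line $\im\vartheta=a$.

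Take absolute values, integrate over $b$ and sum over $\tau$. By \eqref{EqnEdge} and \eqref{EqnNode},
\[
\|p_z\|\le\Lambda^{3r+1}\qquad\text{for }|z|=e^{\alpha\omega}\text{ and for }|z|=e^{-\alpha\omega}.
\]
Cauchy's formula for the coefficients gives $\|c_j\|\le\Lambda^{3r+1}e^{-\alpha\omega|j|}$. The even powers of $z$ cancel in $p_1-p_{-1}$. Thus, for $\alpha\omega\ge1$,
\[
\|p_1-p_{-1}\|\le5\,\Lambda^{3r+1}e^{-\alpha\omega}.
\]

\emph{Conclusion.} The expected number of blocks with $r$ interior nodes is at most $nF_0(T)^r$. Total variation distance is subadditive over independent blocks, and it does not increase when the revealed information is forgotten. So the distance between the two laws of the phylogram is at most
\[
5ne^{-\alpha\omega}\sum_{r\ge1}\Lambda^{3r+1}F_0(T)^r\le Cne^{-\alpha\omega}.
\]
Take $\omega=(2/\alpha)\log n$. The distance is then $O(1/n)$, while by \eqref{EqnSep} the values $\eta_\pm(t_0)$ differ by a constant multiple of $(\log n)^{-\beta}$. For any estimator, the sum of the two expected absolute errors is at least this difference times one minus the total variation distance. This proves the theorem.
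\end{proof}

\end{document}
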